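\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{maintheorem}{Theorem}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bd}[1]{\langle #1\rangle}

\begin{document}

\title[Nonsymplectic rational balls and braids]{Nonsymplectic rational balls in the complex projective plane, by conjugating a braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Owens' theorem that an infinite family of rational homology balls admit simple smooth embeddings in the complex projective plane, but no symplectic ones. The embeddings, together with their branch surfaces, come from conjugating a factorisation of one three-strand braid by powers of that braid.
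\end{abstract}

\maketitle

\section{Introduction}

For coprime integers $p>q\ge1$, let $B_{p,q}$ be the rational homology ball which smooths the singularity $\frac1{p^2}(1,pq-1)$. A positive integer solution of the Markov equation
$$p_1^2+p_2^2+p_3^2=3p_1p_2p_3$$
gives embeddings of such balls in $\CP^2$, by smoothing $\mathbb P(p_1^2,p_2^2,p_3^2)$. No other balls $B_{p,q}$ occur algebraically, by Hacking and Prokhorov \cite{hp}, or symplectically, by Evans and Smith \cite{es}. Owens \cite{nonsymp} discovered that others do occur smoothly. His examples are indexed by the Fibonacci numbers $F(1)=1$, $F(3)=2$, $F(5)=5,\dots$, which satisfy
\begin{equation}\label{eq:Fib}
F(2n+3)=3F(2n+1)-F(2n-1).
\end{equation}

His theorem also concerns surfaces in the 4-ball, in the language of \cite{balls}. The ball $B_{p,q}$ is the double cover of $B^4$ branched along a slice surface $\Delta_{p,q}$ of Casson and Harer \cite{ch}. The unknotted M\"obius bands $P_+$ and $P_-$ have as their covers the punctured $\CP^2$ and $\overline{\CP^2}$ respectively. We call $\Delta_{p,q}$ a \emph{sublevel surface} of $\Sigma\subset B^4$ if, after isotopy, it is the part of $\Sigma$ in a smaller concentric ball. The \emph{equivariant rational blow up} then replaces $\Delta_{p,q}$ by the pushed-in black surface of the standard alternating diagram of its boundary. The embedding is \emph{simple} if the result is a boundary sum of $\Sigma$ with copies of $P_-$. In that case the rational blow up of the double cover is an iterated ordinary blow up, which is what it means for an embedding of $B_{p,q}$ to be simple \cite{kho}.

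\begin{maintheorem}[Owens {\cite[Theorem 1]{nonsymp}}]\label{thm:main}
Let $n\ge1$, $p=F(2n+1)$ and $q=F(2n-1)$. Then $\Delta_{p,q}$ is a sublevel surface of $P_+$, so that double branched covers give a smooth embedding
$$B_{p,q}\hookrightarrow\CP^2.$$
If $n>1$, then both of these embeddings are simple, and $B_{p,q}$ has no symplectic embedding in $\CP^2$.
\end{maintheorem}

Our proof starts from the braid $\phi=\sigma_2\sigma_1^{-1}$. Regarding its two letters as bands gives $P_+$. Conjugating both bands by $\phi^n$ does not change this surface, and afterwards the first band by itself gives $\Delta_{p,q}$. Simplicity follows by rewriting a word, and the symplectic obstruction by counting two intersection numbers.

The argument in \cite{nonsymp} is an induction on band diagrams, combined with the Evans--Smith classification. Lisca and Parma recovered and extended the embeddings of 4-manifolds in \cite{stein,hd1,hd2}; see also \cite{empr,go}. The work closest to ours is \cite{hd1}, which realises Hurwitz moves by handle slides and finds these embeddings by analysing the solutions of Diophantine equations. Our slides are the same moves, performed on the branch surface and written with Rudolph's bands \cite{rudolph}. A single conjugation takes the place of the Diophantine analysis, and the same notation gives the statements about surfaces and simplicity. That Hurwitz moves can conjugate a factorisation by its product is a standard fact.

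The congruence in Proposition \ref{prop:c1} is due to Evans and Smith \cite{es}, and Lisca and Parma \cite{almost} showed that elementary almost complex considerations are enough to obstruct these examples. We give a direct calculation in coordinates. The second theorem of \cite{nonsymp}, about disjoint embeddings, is a separate result which we do not treat.

\medskip
\noindent{\bf The case $n=1$.} The statement in \cite{nonsymp} asserts simplicity for $n=1$ too, although the proof there addresses it only for $n>1$. This case has to be excluded: no embedding of $B_{2,1}$ in $\CP^2$ is simple (Example \ref{ex:B21}). Remark \ref{rem:n1} records what holds in its place.

\section{Smooth embeddings}

In this section we construct the embeddings of Theorem \ref{thm:main} and show that they are simple. We first fix notation.

Let $a=\sigma_1$ and $b=\sigma_2$ be the positive generators of the three-strand braid group, so that $aba=bab$. The \emph{closure} of a braid is formed by adding a straight fourth strand and joining strand 1 to strand 2, and strand 3 to strand 4, at both ends. Any conjugate $s$ of $a^{\pm1}$ is a half twist about an arc in the punctured disk, and $s$ determines this arc up to isotopy. We write $\bd s$ for the half-twisted band along the arc whose attachment inserts $s$ into a braid.

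A \emph{word} is a string of crossings $a^{\pm1},b^{\pm1}$ and bands $\bd s$. Erasing the brackets from a word $w$ gives a braid $\bar w$. Suppose that the crossings of $w$ alone close up to the two-component unlink. Then $w$ describes a surface in $B^4$, bounded by the closure of $\bar w$: take trivial disks bounded by the unlink, and attach the bands. The bands may be attached in any order, so deleting one from $w$ leaves a sublevel surface. We identify words with their surfaces and write $\cong$ for isotopy.

The black surface of the two-bridge diagram with continued fraction $[c_1,\dots,c_k]=c_1-1/[c_2,\dots,c_k]$ is
\begin{equation}\label{eq:black}
G(c_1,\dots,c_k)=\bd b\,a^{2-c_1}\bd b\,a^{2-c_2}\cdots\bd b\,a^{2-c_k}\bd b.
\end{equation}
Its double branched cover is the linear plumbing with weights $-c_1,\dots,-c_k$. When all $c_i\ge2$, erasing the brackets gives the standard alternating diagram.

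We use the description of $\Delta_{p,q}$ in \cite[Section 3]{balls}, where its cover is also identified with $B_{p,q}$. If $p/q=[c_1,\dots,c_k]$ and $p/(p-q)=[d_1,\dots,d_l]$ with all entries at least 2, then $\partial\Delta_{p,q}$ is the two-bridge link with continued fraction
\begin{equation}\label{eq:wahl}
\frac{p^2}{pq-1}=[c_1,\dots,c_{k-1},c_k+d_l,d_{l-1},\dots,d_1].
\end{equation}
Write its standard diagram as $uv$, where $u$ and $v$ have equally many crossings. The surface is defined by the ``vertical'' band move at the midpoint, which changes $uv$ to the unlink $ub^{-1}v$. Thus
\begin{equation}\label{eq:Delta}
\Delta_{p,q}=u\,\bd b\,b^{-1}v.
\end{equation}

\begin{lemma}\label{lem:moves}
Surfaces described by words have the following properties.
\begin{enumerate}
\item[(i)] The surface is unchanged by braid relations among the crossings, and by removing a power of $a$ from either end of the word.
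\item[(ii)] If $s$ and $t$ are half twists and $w$ is a word with $s\bar w=\bar wt$, then the surface is unchanged by replacing a subword $\bd sw$ with $w\bd t$.
\item[(iii)] $\bd b\bd{a^{-1}}\cong P_+$.
\item[(iv)] If $w\bd aw'$ is connected and all its crossings are $a^{\pm1}$, then $w\bd aw'\cong(waw')\,\natural\,P_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moves in (i) are isotopies of the link with its bands. For (ii), attach the bands of $w$ first. Then carry $\bd s$ along the strands of $\bar w$; it arrives as $\bd{\bar w^{-1}s\bar w}=\bd t$.

Each of $\bd a$ and $\bd{a^{-1}}$ is the split union of a trivial disk and an unknotted M\"obius band, and the two surfaces are mirror images. An extra band $\bd b$ on either side forms the boundary sum of the two components. Since $a\cdot ba=ba\cdot b$, parts (i) and (ii) give
$$\bd a\bd b\cong\bd a\bd ba\cong\bd ba\bd b=G(1),$$
whose cover is the punctured $\overline{\CP^2}$. So the M\"obius band in $\bd a$ is $P_-$ and that in $\bd{a^{-1}}$ is $P_+$. This proves (iii).

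For (iv), attach $\bd a$ before the other bands. This produces $a^i\bd aa^j\cong\bd a$, the split union of a disk and $P_-$. In other words, it produces the trivial disks bounded by the closure of $a^{i+j+1}$, with an unknotted projective plane summed in at an interior point. The remaining bands are attached away from that point, and they turn the disks into $waw'$. The projective plane contributes the boundary summand $P_-$.
\end{proof}

We call the move in (ii) a \emph{slide}. We write $\sim$ between subwords which are related by slides and by braid relations among crossings.

\begin{lemma}\label{lem:conj}
If $s$ and $t$ are half twists and $\phi=st$, then $\bd s\bd t\sim\phi\,\bd s\bd t\,\phi^{-1}$.
\end{lemma}

\begin{proof}
Put $s'=\phi s\phi^{-1}$ and $t'=\phi t\phi^{-1}=sts^{-1}$. Then $st=t's=s't'$, so two slides give
$$\bd s\bd t\sim\bd{t'}\bd s\sim\bd{s'}\bd{t'}.$$
Now append the crossings $\phi\phi^{-1}$ on the right, and slide both bands through $\phi$.
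\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: the embeddings]
Let $\phi=ba^{-1}$. The recursion \eqref{eq:Fib} gives $p/q=[3^{n-1},2]$ and $p/(p-q)=[2,3^{n-1}]$, where the exponents denote repetition. So \eqref{eq:wahl} reads $[4]$ if $n=1$, and $[3^{n-1},5,3^{n-2},2]$ if $n>1$. In both cases, by \eqref{eq:black}, the halves of the standard diagram are
$$u=\phi^n\quad\text{and}\quad v=a^{-2}\phi^{n-1}ab.$$
Each has $2n$ crossings, once the pair $a^{-1}a$ in $v$ is cancelled.

Conjugation by $\delta=aba=bab$ exchanges $a$ and $b$, and therefore inverts $\phi$. Hence
\begin{equation}\label{eq:inverse}
\phi^{-n}=\delta^{-1}\phi^n\delta=(b^{-1}a^{-1}b^{-1})(ba^{-1})\,\phi^{n-1}(aba)=b^{-1}va,
\end{equation}
and \eqref{eq:Delta} becomes $\Delta_{p,q}\cong\phi^n\bd b\phi^{-n}$. On the other hand, Lemma \ref{lem:moves}(iii) and $n$ applications of Lemma \ref{lem:conj} give
\begin{equation}\label{eq:main}
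P_+\cong\bd b\bd{a^{-1}}\cong\phi^n\bd b\bd{a^{-1}}\phi^{-n}.
\end{equation}
Deleting the band $\bd{a^{-1}}$ from the last word leaves $\Delta_{p,q}$, which is thus a sublevel surface of $P_+$. Passing to double branched covers embeds $B_{p,q}$ in $\CP^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: simplicity]
Substitute \eqref{eq:inverse} in \eqref{eq:main}, drop the final $a$, and slide $\bd{a^{-1}}$ to the right through $b^{-1}a^{-1}$, where it becomes $\bd{b^{-1}}$. We obtain
$$P_+\cong\phi^n\,\bd bb^{-1}\,D\,\phi^{n-1}ab,\qquad\text{where } D=a^{-1}\bd{b^{-1}}a^{-1}.$$
This is the word \eqref{eq:Delta} with one more band attached to the standard diagram. To replace $\Delta_{p,q}$ by the black surface, we erase $\bd bb^{-1}$ and turn each remaining crossing $b$ into a band. So the equivariant rational blow up is
$$X_n=\Phi^nD\,\Phi^{n-1}a\bd b,\qquad\text{where }\Phi=\bd ba^{-1}.$$

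From here on all surfaces are connected and all crossings are $a^{\pm1}$, so Lemma \ref{lem:moves}(iv) applies. An arrow will denote the removal of one summand $P_-$. Since $\bar D=\delta^{-1}$ exchanges $a$ and $b$, we have two rules:
$$D\bd b\sim\bd aD\to aD\qquad\text{and}\qquad\bd bD\sim D\bd a\to Da.$$
Using them in turn gives
$$\Phi D\Phi=\bd ba^{-1}D\bd ba^{-1}\to\bd bDa^{-1}\to D.$$
Thus $2n-4$ arrows lead from $X_n$ to $X_2$ when $n\ge2$. Using the first rule twice more,
\begin{equation}\label{eq:X2}
X_2\cong\Phi\bd ba^{-1}D\bd b\bd b\to\Phi\bd bD\bd b\to\Phi\bd baD\cong\bd ba^{-1}\bd b\bd{b^{-1}}.
\end{equation}
Finally, the relations $b\cdot a^{-1}b^{-1}=a^{-1}b^{-1}\cdot a$ and $b^{-1}\cdot ab=ab\cdot a^{-1}$ justify the second and third of the slides
\begin{align*}
\bd ba^{-1}\bd b\bd{b^{-1}}&\sim\bd ba^{-1}\bd{b^{-1}}\bd b\sim a^{-1}\bd{b^{-1}}\bd a\bd b\\
&\sim a^{-1}\bd a\bd b\bd{a^{-1}}\to\bd b\bd{a^{-1}}\cong P_+.
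\end{align*}
Therefore $X_n\cong P_+\,\natural\,(2n-1)P_-$ for $n>1$. On double covers, the rational blow up of $\CP^2$ is $\CP^2\#(2n-1)\overline{\CP^2}$.
\end{proof}

\begin{remark}\label{rem:n1}
The second rule takes the word $\Phi\bd bD\bd b$ in \eqref{eq:X2} to $X_1$. Hence $X_1\,\natural\,P_-\cong P_+\,\natural\,2P_-$. For $n=1$, then, the rational blow up becomes standard after one further ordinary blow up.
\end{remark}

\section{An obstruction from the first Chern class}

In this section we prove the remaining assertion of Theorem \ref{thm:main}. We use the standard model of $B_{p,q}$, as in \cite[Section 2]{es}. The $p$th roots of unity act freely on
$$V=\{xy=z^p-1\}\subset\cc^3,\qquad\zeta\cdot(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta^qz).$$
Then $B_{p,q}$ is the quotient of the part of $V$ in a large ball, with the K\"ahler form induced from $\cc^3$. The disk
$$\big\{\big(x,-\bar x,(1-|x|^2)^{1/p}\big):|x|\le1\big\}\subset V$$
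maps to $B_{p,q}$ injectively on its interior and $p$-to-one on its boundary. Its image is the \emph{pinwheel} $\Pi$. Oriented by the coordinate $x$, this is a cycle with coefficients in $\zz/p$.

\begin{lemma}\label{lem:pin}
In $\zz/p$ we have $\Pi\cdot\Pi=-1$ and $c_1(B_{p,q})[\Pi]=q$.
\end{lemma}

\begin{proof}
For $\lambda$ slightly greater than 1, the equivariant map $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,z)$ moves $\Pi$ to a homologous cycle $\Pi'$. We have $|x|=|y|$ on $\Pi$ and $|x|=\lambda^2|y|$ on $\Pi'$, so the two meet only at the image of $(0,0,1)$. There $(x,y)$ are holomorphic coordinates, and the cycles are the graphs $y=-\bar x$ and $y=-\lambda^{-2}\bar x$. The difference of these two linear maps is a nonzero multiple of complex conjugation, and so has negative determinant. The intersection is therefore transverse and negative.

The form $\Omega=dx\wedge dz/x$ extends to a nowhere vanishing holomorphic 2-form on $V$, and $\zeta^*\Omega=\zeta^q\Omega$. Hence $x^q\Omega^{-1}$ is invariant, and descends to a section of $\Lambda^2_\cc TB_{p,q}$. On $\Pi$ this section vanishes only at the centre $x=0$, where it has index $q$.
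\end{proof}

\begin{proposition}\label{prop:c1}
If $B_{p,q}$ embeds symplectically in $\CP^2$, then $p$ divides $q^2+9$.
\end{proposition}

\begin{proof}
The embedding preserves the orientation and the first Chern class. Let $\Pi$ represent $d$ times the class of a line in $H_2(\CP^2;\zz/p)$. Lemma \ref{lem:pin} gives $d^2=-1$ and $3d=q$, so $q^2=-9$ in $\zz/p$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The quantity $p^2-3pq+q^2$ is preserved by the recursion \eqref{eq:Fib}, and equals $-1$ when $n=1$. So $p$ divides $q^2+1$. Given a symplectic embedding, Proposition \ref{prop:c1} would force $p$ to divide $8$. This is impossible for $n>1$, since then $p=5$ or $p\ge13$.
\end{proof}

We close by justifying the restriction on $n$ in the simplicity statement. The standard embedding of $B_{2,1}$, as a neighbourhood of $\mathbb{RP}^2$, is well known to have rational blow up $S^2\times S^2$. Choosing a different embedding does not help.

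\begin{example}\label{ex:B21}
No smooth embedding of $B_{2,1}$ in $\CP^2$ is simple.
\end{example}

\begin{proof}
The rational blow up replaces $B_{2,1}$ by a neighbourhood of a sphere $S$ of square $-4$. Suppose the result is $\CP^2\#\overline{\CP^2}$, with its usual homology basis $h,e$. The only classes of square $-4$ are $\pm2e$, so $h\cdot S=0$ and $h$ is represented in the complement of $S$. This gives a class of square 1 in $\CP^2$, hence a generator, represented in the complement of $\Pi$. But $\Pi$ is nonzero in $H_2(\CP^2;\zz/2)$ by Lemma \ref{lem:pin}, so it meets every representative of a generator.
\end{proof}

\end{document}
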